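# A short proof of the Daems–Kuijlaars–Veys theorem on non-intersecting Brownian bridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daems, Kuijlaars and Veys found the limiting density, and the sine and Airy limits of the correlation kernel, for two merging groups of non-intersecting Brownian bridges. They used a $4\times4$ Riemann–Hilbert problem. We prove their results in full by one saddle-point argument, which treats all non-critical times together. The particles are the eigenvalues of a GUE matrix with a random source. We show that the fluctuations of the source change the integrand of the Brézin–Hikami formula only by a factor with bounded moments. We then recover the kernel from three correlation functions and the particle current.

## 1. Introduction

### The theorem

Let $n=2m$ and $p_s(x,y)=\sqrt{n/(2\pi s)}\,e^{-n(x-y)^2/(2s)}$. Consider $n$ non-intersecting Brownian bridges on $[0,1]$ with this transition density, of which $m$ go from $a$ to $b$ and $m$ go from $-a$ to $-b$. Their positions at time $t$ form a determinantal process [4, 5] with kernel

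$$K_n(x,y)=\sum_{j,k=1}^n\phi_j(x)\,(\mathcal G^{-1})_{kj}\,\psi_k(y),\qquad \mathcal G_{jk}=\int_{\mathbb R}\phi_j\psi_k .$$

Here the $\phi_j$ are the functions $\partial_r^i p_t(r,\cdot)|_{r=\pm a}$ and the $\psi_k$ are the functions $\partial_r^i p_{1-t}(\cdot,r)|_{r=\pm b}$, for $0\le i<m$. The kernel is entire, and $K_n(-x,-y)=K_n(x,y)$. Put

$$\sigma=t(1-t),\quad \alpha=(1-t)a,\quad \beta=tb,\quad \gamma=2ab=\frac{2\alpha\beta}{\sigma},\quad \kappa=\alpha^2+\beta^2-\sigma .$$

For $ab<1/2$, the critical times $t_{c,1}<t_{c,2}$ are the two zeros of $\kappa$, and $\kappa<0$ exactly between them.

**Theorem** ([5, Theorems 2.1–2.3]). *Let $a,b>0$, $ab<1/2$ and $t\in(0,1)\setminus\{t_{c,1},t_{c,2}\}$.*

**(a)** *The limit $\rho(x)=\lim_n K_n(x,x)/n$ exists for every real $x$. Its support is $[-z_1,z_1]$ if $\kappa<0$, and $[-z_1,-z_2]\cup[z_2,z_1]$ with $0<z_2<z_1$ if $\kappa>0$. We have $\rho(x)=|\operatorname{Im}\xi|/\pi$ for a root $\xi$ of*

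$$\xi^4-\frac{2x}{\sigma}\xi^3+\Big(\frac{x^2}{\sigma^2}-\frac{a^2}{t^2}-\frac{b^2}{(1-t)^2}+\frac1\sigma\Big)\xi^2+\Big(\frac{2b^2}{t(1-t)^3}-\frac1{\sigma^2}\Big)x\xi-\frac{b^2x^2}{t^2(1-t)^4}=0.\tag{1}$$

*The density is positive and real analytic in the interior of its support. As $x\to\pm z_j$ within the support, $\rho(x)\sim\frac{c_j}{\pi}|x\mp z_j|^{1/2}$ with $c_j>0$.*

*Moreover, there is a function $h$, independent of $n$, such that $\hat K_n(x,y)=e^{n(h(x)-h(y))}K_n(x,y)$ has the following limits for all real $u,v$.*

**(b)** *If $x_0$ is interior to the support and $N=n\rho(x_0)$, then*

$$\frac1N\hat K_n\Big(x_0+\frac uN,\,x_0+\frac vN\Big)\to\frac{\sin\pi(u-v)}{\pi(u-v)}.$$

**(c)** *If $x_0\in\{z_j,-z_j\}$ and $N=(c_jn)^{2/3}$, then*

$$\frac1N\hat K_n\Big(x_0\pm\frac uN,\,x_0\pm\frac vN\Big)\to K_{\rm Ai}(u,v)=\frac{\operatorname{Ai}(u)\operatorname{Ai}'(v)-\operatorname{Ai}'(u)\operatorname{Ai}(v)}{u-v},$$

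*with $+$ at the right endpoints $z_1,-z_2$ and $-$ at the left endpoints $-z_1,z_2$.*

### Previous work

To my knowledge, the original proof [5] is the only proof of this theorem. It uses a four-sheeted Riemann surface found by numerical experiment, discriminants computed in Maple, four transformations of a $4\times4$ Riemann–Hilbert problem, a global parametrix and six local ones. The details of the case $\kappa<0$ are deferred to a thesis.

Later work treats large separation [6] and critical separation [7, 12]. Huang [9] proves edge universality for general bridges under a regularity assumption on the terminal measure, which excludes the present atomic data.

Kosmakov [13] gives a matrix model for the bridges at finite $n$. For the present data he reduces its partition function to a tilted Jacobi ensemble. This model is our starting point, and we rederive what we need in Section 2. Saddle-point analysis of the deformed GUE is due to Brézin–Hikami [2], Johansson [11] and T. Shcherbina [15]. Our contour is Biane's curve [1].

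### What is new

The theorem is that of [5]; the contribution is the proof. It has three new steps.

1. We control the random source to order one by a single integration by parts and Rouché's theorem (Section 3).
2. We obtain the limit shape from an explicit saddle-point equation. Convexity gives the support, and Euler's solution of the quartic gives (1) (Section 4).
3. The matrix model gives correlation functions, which do not determine the kernel. We recover $K_n$, with a fixed conjugation $h$, by also computing the particle current (Sections 2 and 6).

No Riemann–Hilbert problem, computer algebra, or previous asymptotic theorem is used.

### Standard facts

Write $\Delta$ for the Vandermonde determinant and $f[z,w]=(f(w)-f(z))/(w-z)$, with $f[z,z]=f'(z)$. Besides the determinantal structure of orthogonal polynomial ensembles and the Christoffel–Darboux formula, we use the following exact identities.

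**F1** (Karlin–McGregor; see [5, §2.1]). The joint density of the positions is the confluent limit of the probability density proportional to $\det[p_t(a_j,x_k)]\det[p_{1-t}(x_k,b_j)]$.

**F2** (Harish-Chandra–Itzykson–Zuber, and Weyl; see [11, §2]). For Hermitian $M,M'$ with eigenvalues $x_j,y_j$,

$$\int_{U(n)}e^{\operatorname{tr}MUM'U^*}dU=C_n\frac{\det[e^{x_jy_k}]}{\Delta(x)\Delta(y)}.$$

A conjugation-invariant density $f(M)$ induces an eigenvalue density proportional to $\Delta(x)^2f(\operatorname{diag}x)$.

**F3** (Collins [3, §2]). Let $\theta_1,\dots,\theta_m$ be the principal angles between two independent uniform $m$-dimensional subspaces of $\mathbb C^{2m}$. The variables $\cos^2\theta_i$ have density proportional to $\Delta^2$ on $[0,1]^m$.

**F4** ([2]; [11, eq. (2.18)]). Let $D$ be Hermitian with characteristic polynomial $\chi$, and put $\Phi_x(w)=e^{n(w-x)^2/(2\sigma)}\chi(w)$. For an amplitude $A(z,w)$ define

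$$L_A(x,y)=\frac{n}{\sigma(2\pi i)^2}\oint_\Gamma dz\int_\ell dw\;\frac{\Phi_y(w)}{\Phi_x(z)}\,\frac{A(z,w)}{w-z}.\tag{2}$$

Here $\Gamma$ surrounds the zeros of $\chi$ counterclockwise, and $\ell$ is an upward vertical line to the right of $\Gamma$. If $M$ has density proportional to $e^{-n\operatorname{tr}(M-D)^2/(2\sigma)}$, its eigenvalues are determinantal with kernel $L_1$.

**F5.** With $W$ on the rays $\arg W=\pm\pi/3$ and $Z$ on the rays $\arg Z=\pm2\pi/3$, both contours oriented upward,

$$K_{\rm Ai}(u,v)=\int_0^\infty\operatorname{Ai}(u+s)\operatorname{Ai}(v+s)\,ds=\frac1{(2\pi i)^2}\iint e^{(W^3-Z^3)/3+uZ-vW}\frac{dZ\,dW}{W-Z}.$$

## 2. Two exact formulas

Let $(\lambda_1,\dots,\lambda_m)\in[-1,1]^m$ have density proportional to

$$\Delta(\lambda)^2\,e^{2m\gamma\sum_i\lambda_i}.\tag{3}$$

This law does not depend on $t$. From now on, $\mathbb E$ denotes expectation under (3), and in (2) we take

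$$\chi(w)=\prod_{i=1}^m\big(w^2-d(\lambda_i)^2\big),\qquad d(\lambda)=\sqrt{\alpha^2+\beta^2+2\alpha\beta\lambda}.$$

Also put

$$Q_{n,x}(w)=\frac\sigma n\,\partial_t\log\Phi_x(w)=\frac{2t-1}{2\sigma}(w-x)^2-\frac\sigma n\sum_{i=1}^m\frac{\partial_t\big(d(\lambda_i)^2\big)}{w^2-d(\lambda_i)^2}.$$

**Lemma 1.** *For $r\le n$ and all complex arguments,*

$$\det[K_n(x_i,x_j)]_{i,j\le r}=\mathbb E\det[L_1(x_i,x_j)]_{i,j\le r},\tag{4}$$

$$-\frac1{2n}(\partial_1-\partial_2)K_n(x,x)=\mathbb E\,L_A(x,x),\qquad A=Q_{n,x}[z,w].\tag{5}$$

*Proof.* Both sides are entire, so we may take real arguments.

Let $M_0$ and $M_1$ range over the Hermitian matrices with eigenvalues $\pm a$ and $\pm b$ respectively, each of multiplicity $m$. Give $(M_0,M,M_1)$ the density proportional to

$$\exp\Big(-\frac{n\operatorname{tr}(M-M_0)^2}{2t}-\frac{n\operatorname{tr}(M-M_1)^2}{2(1-t)}\Big)$$

with respect to the invariant measures on the two orbits and Lebesgue measure for $M$. Integrating out $M_0,M_1$ by F2 shows that the eigenvalues of $M$ have the law in F1.

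Completing the square, the same density is proportional to

$$e^{-n\operatorname{tr}(M-D)^2/(2\sigma)}\,e^{n\operatorname{tr}M_0M_1},\qquad D=(1-t)M_0+tM_1.$$

Let $\theta_i$ be the principal angles between the positive eigenspaces of $M_0$ and $M_1$, and put $\lambda_i=\cos2\theta_i$. Then $\mathbb C^n$ splits into $m$ orthogonal planes, on which $M_0/a$ and $M_1/b$ are reflections in lines at angle $\theta_i$. On such a plane, $M_0M_1$ has trace $\gamma\lambda_i$ and $D$ has eigenvalues $\pm d(\lambda_i)$. By F3, the $\lambda_i$ have law (3). Conditioning on $M_0,M_1$ and applying F4 gives (4).

The matrix $\mathcal G$ is independent of $t$ by the semigroup property. Hence $\partial_tK_n=\frac1{2n}(\partial_1^2-\partial_2^2)K_n$, and the left side of (5) equals the current $\partial_t\int_x^\infty K_n(y,y)\,dy$. The ratio $\Phi_y(w)/\Phi_y(z)$ depends on $y$ only through $e^{-ny(w-z)/\sigma}$, so (4) gives

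$$\int_x^\infty K_n(y,y)\,dy=\mathbb E\,\frac1{(2\pi i)^2}\oint_\Gamma dz\int_\ell dw\;\frac{\Phi_x(w)}{\Phi_x(z)}\frac1{(w-z)^2}.$$

Differentiating in $t$ gives (5). The interchanges are justified because $\lambda$ ranges over a compact set and the integrand has Gaussian decay on $\ell$. ∎

## 3. The random source

Since $\gamma<1$, the following is a probability measure on $[-1,1]$, with the indicated Stieltjes transform:

$$d\mu(\lambda)=\frac{1+\gamma\lambda}{\pi\sqrt{1-\lambda^2}}\,d\lambda,\qquad G(\zeta)=\int\frac{d\mu(\lambda)}{\zeta-\lambda}=\frac{1+\gamma\zeta}{\sqrt{\zeta^2-1}}-\gamma .$$

Write $\langle f\rangle=\sum_i f(\lambda_i)-m\int f\,d\mu$.

**Lemma 2.** *Let $U$ be a complex neighbourhood of $[-1,1]$. There are random variables $Y_n$, with $\sup_n\mathbb Ee^{pY_n}<\infty$ for every $p>0$, such that $|\langle f\rangle|\le Y_n\sup_U|f|$ for all $f$ analytic in $U$.*

*Proof. Fluctuations.* We use a variance bound of Pastur and Shcherbina [14] (see also [8, §4]). Consider the ensemble $\Delta(\lambda)^2\prod_i d\varpi(\lambda_i)$, where $\varpi$ has any positive continuous density on $[-1,1]$. Let $\pi_j$ be its orthonormal polynomials and $a_m=\int x\pi_m\pi_{m-1}\,d\varpi$, so that $|a_m|\le1$. For real Lipschitz $f$, the Christoffel–Darboux formula gives

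$$\operatorname{Var}\sum_i f(\lambda_i)=\frac{a_m^2}2\iint f[x,y]^2\big(\pi_m(x)\pi_{m-1}(y)-\pi_{m-1}(x)\pi_m(y)\big)^2d\varpi(x)\,d\varpi(y)\le\operatorname{Lip}(f)^2.$$

The second derivative of $s\mapsto\log\mathbb Ee^{s\sum f(\lambda_i)}$ is a variance of this form. Therefore

$$\mathbb E\exp\Big(\sum f(\lambda_i)-\mathbb E\sum f(\lambda_i)\Big)\le e^{\operatorname{Lip}(f)^2/2}.\tag{6}$$

*The mean.* We use a loop equation, as in [10]. For $\zeta\notin[-1,1]$, let $g(\zeta)=\frac1m\sum_i(\zeta-\lambda_i)^{-1}$ and $G_m=\mathbb Eg$. The function

$$f(\lambda)=\frac{1-\lambda^2}{\zeta-\lambda}=\frac{1-\zeta^2}{\zeta-\lambda}+\zeta+\lambda$$

vanishes at $\pm1$. Integration by parts in (3) gives $\mathbb E\big(\sum_{i,j}f[\lambda_i,\lambda_j]+2m\gamma\sum_i f(\lambda_i)\big)=0$, that is,

$$(\zeta^2-1)\,\mathbb E(g+\gamma)^2=(1+\gamma\zeta)^2+\eta,\qquad \eta=2\gamma\,\mathbb E\lambda_1-\gamma^2\le1 .$$

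Taking $\zeta=-1/\gamma<-1$ shows that $\eta\ge0$. By the variance bound,

$$(\zeta^2-1)(G_m+\gamma)^2=(1+\gamma\zeta)^2+\eta+O(m^{-2})\tag{7}$$

locally uniformly off $[-1,1]$.

Suppose $\eta>0$, and put $r=(1-\gamma)/2$. The disc $|1+\gamma\zeta-i\sqrt\eta|\le r\sqrt\eta$ lies in a fixed compact subset of $\{\operatorname{Re}\zeta<-1\}$. The polynomial $(1+\gamma\zeta)^2+\eta$ has exactly one zero in this disc, counted with multiplicity, and has modulus at least $r\eta$ on its boundary. But every zero of the left side of (7) in the disc has even order. Rouché's theorem therefore forces $\eta=O(m^{-2})$.

Fix a thin ellipse $\mathcal C$ around $[-1,1]$ whose closed interior lies in $U\setminus\{-1/\gamma\}$. On $\mathcal C$, the continuous function $(G_m+\gamma)/(G+\gamma)$ has square $1+O(m^{-2})$, and it is positive where $\mathcal C$ meets $(1,\infty)$. Hence $G_m=G+O(m^{-2})$ on $\mathcal C$.

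Set $Y_n=\frac m{2\pi}\oint_{\mathcal C}|g-G|\,|d\zeta|$. Cauchy's formula gives the bound on $\langle f\rangle$. By (6), applied to real and imaginary parts, $\mathbb Ee^{pm|g(\zeta)-G(\zeta)|}$ is bounded uniformly in $m$ and $\zeta\in\mathcal C$, for each $p$. Jensen's inequality then bounds $\mathbb Ee^{pY_n}$. ∎

We write $O_*(r_n)$ for a quantity bounded by $r_n$ times a random variable each of whose moments is bounded in $n$. In uniform statements this random variable does not depend on the parameters. We write $o_*(1)$ if $r_n\to0$. By Hölder's inequality, these symbols multiply in the usual way.

Let $S=\{s\in\mathbb R:|\alpha-\beta|\le|s|\le\alpha+\beta\}$, which contains all zeros of $\chi$. For $w\notin S$ put

$$F_x(w)=\frac{(w-x)^2}{2\sigma}+\frac12\int\log\big(w^2-d(\lambda)^2\big)\,d\mu(\lambda),\qquad Q_x=\sigma\,\partial_tF_x .$$

The logarithm is chosen continuous in $\lambda$. Thus $F_x$ is defined modulo $\pi i\mathbb Z$, and $e^{nF_x}$, $\operatorname{Re}F_x$, $F_x'$ and $Q_x$ are single-valued. So is the analytic function $\mathcal E_n(w)=\langle\log(w^2-d(\cdot)^2)\rangle$.

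For each $\delta>0$, Lemma 2 gives, uniformly for $\operatorname{dist}(w,S)\ge\delta$,

$$\Phi_x=e^{nF_x+\mathcal E_n},\qquad e^{|\mathcal E_n|}=O_*(1),\qquad Q_{n,x}-Q_x=O_*(1/n).\tag{8}$$

Indeed, the zero of the affine function $\lambda\mapsto w^2-d(\lambda)^2$ is at distance at least $\delta^2/(2\alpha\beta)$ from $[-1,1]$. So the two test functions are uniformly bounded on a fixed $U$, up to additive constants, which $\langle\cdot\rangle$ ignores. Cauchy's estimates also give $\mathcal E_n'=O_*(1)$ and $Q_{n,x}'-Q_x'=O_*(1/n)$.

## 4. The limit shape

Let $\nu$ be the law of $\pm d(\lambda)$, where $\lambda\sim\mu$ and the sign is fair. Substituting $\zeta=(w^2-\alpha^2-\beta^2)/(2\alpha\beta)$ in $G$ gives $\sigma F_x'(w)=H(w)-x$, where

$$H(w)=w+\sigma\int\frac{d\nu(s)}{w-s}=\frac{w(w^2-\kappa)}{R(w)},\qquad R(w)^2=\big(w^2-(\alpha-\beta)^2\big)\big(w^2-(\alpha+\beta)^2\big).\tag{9}$$

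The root $R$ is analytic off $S$, with $R\sim w^2$ at infinity. The density of $\nu$ on $S$ satisfies

$$\frac{|s|(s^2-\kappa)}{\pi\sigma|R(s)|}\ge\frac{1-\gamma}{\pi(\alpha+\beta)}>0 .$$

### The contour

Following Biane [1], consider

$$P(w)=\sigma\int\frac{d\nu(s)}{|w-s|^2}.$$

The lower bound on the density gives $P=\infty$ on $S$. By Fatou's lemma, $P(w)\to\infty$ as $w\to S$. On $\mathbb R\setminus S$, the function $P=1-H'$ is even, strictly convex on each component, and tends to $0$ at infinity.

If $\alpha\ne\beta$, then $R(0)=-|\alpha^2-\beta^2|$. The minimum of $P$ over the central gap of $S$ is therefore $P(0)=1-\kappa/|\alpha^2-\beta^2|$. If $\alpha=\beta$, there is no gap and $\kappa=\sigma(\gamma-1)<0$. Consequently

$$\{r\in\mathbb R:P(r)>1\}=\begin{cases}(-w_1,w_1),&\kappa<0,\\ (-w_1,-w_2)\cup(w_2,w_1),\quad 0<w_2<w_1,&\kappa>0.\end{cases}$$

The endpoints lie outside $S$ and are zeros of $H'$. By convexity, $H''=-P'$ is positive at right endpoints and negative at left endpoints.

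For $s>0$, the function $P(r+is)$ has negative $s$-derivative and decreases from $P(r)$ to $0$. Thus $\nabla P\neq0$ on

$$\Gamma=\{P=1\}.$$

This level set consists of one or two smooth closed curves. They surround $S$ at positive distance, are symmetric about $\mathbb R$, and have vertical tangents exactly at the points $\pm w_j$.

Let $\Lambda$ be the upper half of $\Gamma$ together with the part of $\mathbb R$ outside $\Gamma$. It is the graph $r+i\tau(r)$ of a continuous function $\tau\ge0$. The identity

$$\operatorname{Im}H(w)=(1-P(w))\operatorname{Im}w\tag{10}$$

shows that $H$ is real on $\Lambda$. Also $\operatorname{Re}H'>0$ on $\Lambda\setminus\{\pm w_j\}$: at nonreal points $\operatorname{Re}H'>1-P=0$, and at real points $H'=1-P>0$.

The real derivative $q=\frac d{dr}H(r+i\tau(r))=H'\cdot(1+i\tau')$ satisfies $q\operatorname{Re}(1/H')=1$, so $q>0$. Since $H(r)\sim r$ at infinity, $H:\Lambda\to\mathbb R$ is an increasing homeomorphism. Let $\omega(x)$ be its inverse. By symmetry, $\omega(-x)=-\overline{\omega(x)}$.

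For real $x$ and $\omega=\omega(x)$, we obtain two descent properties.

**(D1)** On $\Gamma\setminus\{\omega,\bar\omega\}$ we have $\operatorname{Re}F_x>\operatorname{Re}F_x(\omega)$. Indeed, the $r$-derivative of $\operatorname{Re}F_x$ along $\Lambda$ is $(H-x)/\sigma$, and $\operatorname{Re}F_x(\bar w)=\operatorname{Re}F_x(w)$.

**(D2)** The function $s\mapsto\operatorname{Re}F_x(\operatorname{Re}\omega+is)$ strictly increases for $0<s<\operatorname{Im}\omega$ and strictly decreases for $s>\operatorname{Im}\omega$. Indeed, by (10) its derivative is $s(P-1)/\sigma$. At infinity it is asymptotic to $-s^2/(2\sigma)$.

### The density and the conjugation

Define

$$\rho(x)=\frac{\operatorname{Im}\omega(x)}{\pi\sigma},\qquad z_j=H(w_j),\qquad c_j=\frac1\sigma\sqrt{\frac2{|H''(w_j)|}} .$$

Section 6 will show that $\rho$ is the limiting density. It has the support stated in (a). It is positive in the interior, and analytic there because $H'(\omega)\ne0$.

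Near an edge $x_0=H(w_0)$, write $H(w)-x_0=\frac12H''(w_0)\varphi(w)^2$, where $\varphi$ is conformal, real on $\mathbb R$, and $\varphi'(w_0)=1$. For nearby $x$ in the support,

$$\omega(x),\ \overline{\omega(x)}=\varphi^{-1}\big(\pm i\sigma c_j|x-x_0|^{1/2}\big).\tag{11}$$

This gives the square-root behaviour in (a).

On the support, define the velocity

$$V(x)=Q_x\big[\,\overline{\omega(x)},\,\omega(x)\big].$$

It is real, and it is odd because $Q_{-x}(-w)=Q_x(w)$. It is analytic in the interior. It also extends analytically across each edge, since it is an even function of the square root in (11). Extend $V$ to a smooth odd function on $\mathbb R$, and set

$$h(x)=\int_0^xV(y)\,dy .$$

### The quartic

With $X=\sigma\xi$, equation (1) reads

$$X^2(X-x)^2+\sigma X(X-x)-\alpha^2X^2-\beta^2(X-x)^2=0.\tag{12}$$

The left side is nonpositive at $X=0$, so there is always a real root. This covers the points where $\rho(x)=0$.

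Suppose $\rho(x)>0$ and $x\ne0$. Then $\omega^2$ is not real. Squaring $H(\omega)=x$ shows that $\omega^2$ and $\bar\omega^2$ are roots of $Y^3-e_1Y^2+e_2Y-e_3$, where

$$e_1=x^2+2\kappa,\qquad e_2=\kappa^2+2(\alpha^2+\beta^2)x^2,\qquad e_3=(\alpha^2-\beta^2)^2x^2 .$$

The three roots are therefore the squares of

$$r_1=\omega,\qquad r_2=-\bar\omega,\qquad r_3=-(\alpha^2-\beta^2)x/|\omega|^2 .$$

Let $T=r_1+r_2+r_3$. Squaring $T^2-e_1=2\sum_{i<j}r_ir_j$ gives

$$(T^2-e_1)^2=4e_2+8(\alpha^2-\beta^2)xT .$$

On substituting $T=2X-x$, this becomes (12) multiplied by $16$. So $\xi=(x+T)/(2\sigma)$ solves (1), and $\operatorname{Im}\xi=\pi\rho(x)$. The case $x=0$ follows by continuity.

## 5. The saddle-point argument

Fix $x_0\in\mathbb R$. Since $K_n(-x,-y)=K_n(x,y)$ and $h$ is even, we need not consider left endpoints. There are three cases.

| Position of $x_0$ | Scale $N$ | Limit kernel $k$ |
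|---|---|---|
| interior of the support | $n\rho(x_0)$ | sine kernel |
| right endpoint | $(c_jn)^{2/3}$ | $K_{\rm Ai}$ |
| outside the support | $n$ | $0$ |

Write $\omega=\omega(x_0)$, $\omega_0=\operatorname{Re}\omega$ and $\varepsilon=\sigma N/n$. Write $F,\Phi,Q$ for $F_{x_0},\Phi_{x_0},Q_{x_0}$. Let $x=x_0+u/N$ and $y=x_0+v/N$. Rescale and conjugate (2) by setting

$$\begin{aligned}I_A(u,v)&=\frac1N\,e^{n[(\omega_0-x)^2-(\omega_0-y)^2]/(2\sigma)}L_A(x,y)\\&=\frac1{\varepsilon(2\pi i)^2}\oint_\Gamma dz\int_\ell dw\;\frac{\Phi(w)}{\Phi(z)}\,e^{[u(z-\omega_0)-v(w-\omega_0)]/\varepsilon}\,\frac{A(z,w)}{w-z}.\end{aligned}$$

**Lemma 3.** *Uniformly for $u,v$ in compact subsets of $\mathbb C$,*

$$I_1(u,v)=k(u,v)+o_*(1).$$

*In the first two cases we also have, with the same uniformity,*

$$I_B(u,u)=o_*(1),\qquad B(z,w)=\frac{Q_{n,x}[z,w]-V(x_0)}{\varepsilon}.$$

*Proof.* We treat $A=1$ and $A=B$ together, taking $v=u$ when $A=B$.

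*Contours.* We use $\Gamma=\{P=1\}$, and will move $\ell$ to the line $\operatorname{Re}w=\omega_0$. In the bulk, these contours cross transversally at $\omega$ and $\bar\omega$. Outside the support, they are disjoint.

At a right endpoint they touch at $\omega$, and we modify them locally. There $F'(\omega)=F''(\omega)=0$ and $F'''(\omega)>0$, so $F-F(\omega)=\vartheta^3$ for a conformal coordinate $\vartheta$ with $\vartheta'(\omega)>0$. Both contours are vertical at $\omega$. By (D2) and (D1), near $\omega$ the upper half of the line lies in the sector $\pi/6<\arg\vartheta<\pi/2$, and the upper half of $\Gamma$ lies in $\pi/2<\arg\vartheta<5\pi/6$. Deform them within these sectors so that they leave $\omega$ along straight segments, at angles $\pi/3$ and $2\pi/3$ respectively. Treat the lower halves symmetrically.

In all cases the final contours satisfy

$$\operatorname{Re}F(w)<\operatorname{Re}F(\omega)<\operatorname{Re}F(z)\qquad\text{for } w\in\ell,\ z\in\Gamma,\ \ w,z\notin\{\omega,\bar\omega\}.\tag{13}$$

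*The residue.* For fixed $z\in\Gamma$, the function $\Phi(w)A(z,w)$ is entire in $w$, because $\chi$ cancels the poles of $Q_{n,x}$. Moving $\ell$ to its final position therefore produces only the residue at $w=z$. Its contribution is

$$\frac1{2\pi i\varepsilon}\int e^{(u-v)(z-\omega_0)/\varepsilon}A(z,z)\,dz,\tag{14}$$

taken over the part of $\Gamma$ to the right of $\ell$. The integrand has a single-valued primitive; for $A=B$ it is $(Q_{n,x}(z)-V(x_0)z)/\varepsilon$.

If $\omega$ is real, that part of $\Gamma$ is a union of closed curves, possibly empty, so (14) vanishes. In the bulk it consists of an arc from $\bar\omega$ to $\omega$ and possibly a closed curve, and $\operatorname{Im}\omega=\pi\varepsilon$. Thus (14) equals the sine kernel for $A=1$. For $A=B$ it equals $B(\bar\omega,\omega)$, which is $O_*(1/n)$ by (8) and the definition of $V$.

It remains to estimate the double integral over the final contours.

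*Localization.* Fix small discs around $\omega$ and $\bar\omega$, away from $S$. If $z$ or $w$ lies outside these discs, then $|w-z|$ is bounded below. By (13) and the growth of $F$, we then also have $\operatorname{Re}(F(w)-F(z))\le-c(1+|w|^2)$ for some $c>0$. Away from $S$, (8) bounds the other factors by $O_*(n)\,e^{Cn^{1/3}(1+|w|)}$. So this region contributes $O_*(e^{-c'n})$ with $c'>0$.

There is one exception. In the bulk, the segment $|\operatorname{Im}w|\le\delta$ of $\ell$ may meet $S$, where (8) is unavailable. However, the zeros of $\chi$ are real, so $|\chi(\omega_0+is)|$ increases with $|s|$. The same holds with any one factor $w^2-d(\lambda_i)^2$ removed. On this segment, therefore,

$$|\Phi(w)|+|\Phi(w)Q_{n,x}(w)|\le C_\delta\,e^{n\delta^2/(2\sigma)}\,|\Phi(\omega_0+i\delta)| .$$

By (D2), we can fix $\delta$ so small that $\operatorname{Re}F(\omega_0+i\delta)+\delta^2/(2\sigma)<\operatorname{Re}F(\omega)$. Applying (8) at $\omega_0+i\delta$ shows that this segment also contributes $O_*(e^{-c'n})$.

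We may now restrict both $z$ and $w$ to the discs. If $x_0$ is outside the support, small discs miss $\Gamma$ and the proof is complete.

*Bulk.* Here $\varepsilon$ is constant. By (8), the integrand is $O_*(1)\,e^{n\operatorname{Re}(F(w)-F(z))}/|w-z|$. The function $1/|w-z|$ is integrable because the contours cross transversally. By (13) and dominated convergence, the integral is $o_*(1)$.

*Edge.* Put $z=\omega+\varepsilon Z$ and $w=\omega+\varepsilon W$. The definition of $c_j$ gives $n\varepsilon^3F'''(\omega)=2$. Hence, on the straight segments in a small enough disc,

$$n(F(w)-F(z))\to\frac{W^3-Z^3}3,\qquad n\operatorname{Re}(F(w)-F(z))\le-\frac{|W|^3+|Z|^3}6 .$$

We have $V(x_0)=Q'(\omega)$ and $x-x_0=O(\varepsilon^2)$. So (8) and Taylor's formula give

$$e^{\mathcal E_n(w)-\mathcal E_n(z)}=1+O_*(\varepsilon)|W-Z|,\qquad B=\tfrac12Q''(\omega)(Z+W)+O_*(\varepsilon)\big(1+|Z|^2+|W|^2\big).$$

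The error terms integrate to $O_*(\varepsilon)$. The main terms are deterministic, and dominated convergence applies to them. By F5, the limit for $A=1$ is $K_{\rm Ai}(u,v)$. The limit for $A=B$ is $\frac12Q''(\omega)(\partial_1-\partial_2)K_{\rm Ai}(u,u)$, which vanishes because $K_{\rm Ai}$ is symmetric. ∎

## 6. Recovering the kernel

The next lemma uses products around 3-cycles, a familiar device for comparing kernels with equal principal minors; compare [16].

**Lemma 4.** *Let $k_n$ and $k$ be entire on $\mathbb C^2$, with $k$ symmetric. Suppose that, locally uniformly in the complex variables,*

$$\det[k_n(u_i,u_j)]_{i,j\le r}\to\det[k(u_i,u_j)]_{i,j\le r}\quad(r=1,2,3),\qquad(\partial_1-\partial_2)k_n(u,u)\to0 .$$

*Then $k_n(u,v)\to k(u,v)$ whenever $k(v,v)\ne0$.*

*Proof.* The cases $r=1,2$ give $k_n(u,u)\to k(u,u)$ and $k_n(u,v)k_n(v,u)\to k(u,v)^2$. Differentiating the first limit and using the last hypothesis gives $\partial_2k_n(u,u)\to\partial_2k(u,u)$.

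Let $T_n(u,v,w)=k_n(u,v)k_n(v,w)k_n(w,u)$ and $\tilde T_n(u,v,w)=T_n(u,w,v)$. Define $T$ from $k$ in the same way. We already know that $T_n\tilde T_n\to T^2$, and the case $r=3$ gives $T_n+\tilde T_n\to2T$. Hence $(T_n-\tilde T_n)^2\to0$. So $T_n\to T$ locally uniformly, together with all derivatives. Now

$$\frac{\partial_1T_n}{T_n}(u,v,u)=\frac{\partial_1k_n(u,v)}{k_n(u,v)}+\frac{\partial_2k_n(u,u)}{k_n(u,u)} .$$

Fix $v$ with $k(v,v)\ne0$. The set $\Omega=\{u:k(u,u)k(u,v)\ne0\}$ contains $v$ and has discrete complement. The displayed identity shows that the logarithmic derivative of $k_n(\cdot,v)$ converges to that of $k(\cdot,v)$, locally uniformly on $\Omega$.

Integrating along paths from $u=v$ gives $k_n(\cdot,v)\to k(\cdot,v)$ locally uniformly on $\Omega$. The maximum principle extends the convergence to the remaining points. ∎

**Proof of the Theorem.** By (4) and Lemma 3,

$$\frac{K_n(x_0,x_0)}{n}=\frac Nn\,\mathbb EI_1(0,0)\to\rho(x_0)$$

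in all three cases. Together with Section 4, this proves (a).

In the bulk or at a right endpoint, keep $x=x_0+u/N$ and $y=x_0+v/N$, and put

$$k_n(u,v)=\frac1N\,e^{nV(x_0)(x-y)}K_n(x,y).$$

Conjugation does not change principal minors. So Lemmas 1 and 3 give, locally uniformly,

$$\det[k_n(u_i,u_j)]=\mathbb E\det[I_1(u_i,u_j)]\to\det[k(u_i,u_j)],$$

$$(\partial_1-\partial_2)k_n(u,u)=-2\sigma\,\mathbb EI_B(u,u)\to0 .$$

The sine and Airy kernels are entire, symmetric, and positive on the real diagonal. Lemma 4 therefore gives $k_n(u,v)\to k(u,v)$ for all real $u,v$. Finally,

$$n\big(h(x)-h(y)\big)=nV(x_0)(x-y)+O(n/N^2),$$

and $n/N^2\to0$. This proves (b), and (c) at right endpoints. Reflection gives (c) at left endpoints. ∎
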